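\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\IP}{IP}
\def\NN{\mathbb N}
\def\ZZ{\mathbb Z}
\def\RR{\mathbb R}
\def\k{\mathrm{k}}
\def\a{\mathbf a}
\def\b{\mathbf b}
\def\c{\mathbf c}
\def\u{\mathbf u}
\def\v{\mathbf v}

\begin{document}

\title[Initial ideals of normal toric ideals]
{Normal toric ideals with no Cohen-Macaulay initial ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I_G\subseteq S$ be the toric ideal of a simple graph $G$ over a field $\k$. For each $m\ge 1$, we construct a connected graph $G$ on $15m+10$ vertices such that $S/I_G$ is normal and
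$$\depth S/\ini_<(I_G)\le \dim S/I_G-m$$
for every term order $<$. This gives a negative answer to the question of Sturmfels whether every normal toric ideal has a Cohen-Macaulay initial ideal. Moreover, all these initial ideals have embedded primes, which answers a question of Ho\c{s}ten and Thomas on Gomory families of integer programs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Let $A$ be a finite set of nonzero vectors in $\NN^n$, and let $S=\k[y_\v \mid \v\in A]$ be a polynomial ring over a field $\k$. The toric ideal $I_A$ is the kernel of the map $S\to \k[x_1,\ldots,x_n]$ sending $y_\v$ to $x^\v$. The set $A$ and the ideal $I_A$ are called normal if $S/I_A$ is integrally closed. In that case $S/I_A$ is Cohen-Macaulay, by Hochster's theorem \cite{Ho}. Depth may drop on passing to an initial ideal, and Sturmfels asked whether a suitable term order always prevents this (see \cite{OT}, where the question is recorded and studied):
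\begin{center}
\emph{Does every normal toric ideal have a Cohen-Macaulay initial ideal?}
\end{center}
Ho\c{s}ten and Thomas \cite{HT} asked for a weaker conclusion, namely an initial ideal without embedded primes. We show that both answers are negative, already for the toric ideal $I_G$ of a graph $G$ and its edge ring $\k[G]=S/I_G$ (these are recalled in Section \ref{sec_basic}). The unavoidable loss of depth can even be a fixed fraction of the dimension.

\begin{thm}\label{main_thm}
For each $m\ge 1$ there is a connected simple graph $G_m$ with $15m+10$ vertices and $30m+21$ edges having the following properties over every field $\k$.
\begin{enumerate}
\item The ring $\k[G_m]$ is normal, hence Cohen-Macaulay, of dimension $15m+10$.
\item For every term order $<$, the ideal $J=\ini_<(I_{G_m})$ has an embedded prime $P$ with $\dim S/P\le 14m+10$. In particular,
$$\depth S/J\le \dim S/J-m.$$
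\end{enumerate}
More generally, \textup{(2)} holds for every monomial ideal $J$ with the same multigraded Hilbert function as $I_{G_m}$.
\end{thm}

The ideals in the last sentence are the torus-fixed points of the toric Hilbert scheme \cite{PS}. In general, not all such points are initial ideals.

If $A$ has a regular unimodular triangulation, then $I_A$ has a squarefree Cohen-Macaulay initial ideal \cite[Chapter 8]{St}. The larger class of $\Delta$-normal configurations consists of those having a regular triangulation whose cells cut out normal subconfigurations. For this class, Ho\c{s}ten and Thomas \cite{HT} found an initial ideal without embedded primes, and O'Shea and Thomas \cite{OT} found a Cohen-Macaulay one. In the negative direction, Matusevich \cite{Ma} gave a Cohen-Macaulay, but not normal, toric ideal with no Cohen-Macaulay initial ideal. Ohsugi and Hibi \cite{OH2} gave a normal edge ring whose toric ideal has no squarefree initial ideal. Hibi, Higashitani, Kimura and O'Keefe \cite{HHKO2} constructed normal edge rings for which one initial ideal has small depth while another is Cohen-Macaulay. We know of no earlier normal example in which every term order fails.

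The question of Ho\c{s}ten and Thomas comes from integer programming. It asks whether every normal matrix admits a generic cost vector for which each feasible integer program is solved by a Gomory relaxation. In that language, we obtain the following.

\medskip

\noindent\textbf{Theorem \ref{thm_gomory}.} For every generic cost vector, some feasible integer program defined by the incidence matrix of $G_m$ is solved by no relaxation that drops more than $14m+10$ sign constraints. In particular, this normal matrix defines no Gomory family.

\medskip

The graphs are easy to write down.

\begin{exm}\label{exm_graph}
Let $B$ be the graph on the ten vertices $z$ and $\alpha_i,\beta_i,\gamma_i$ ($i=1,2,3$) with the fifteen \emph{marked} edges
$$z\alpha_i,\qquad \alpha_i\beta_i,\qquad \beta_i\gamma_i,\qquad \gamma_i\alpha_j\quad (j\ne i),$$
and the six unmarked edges of the triangles $\beta_1\beta_2\beta_3$ and $\gamma_1\gamma_2\gamma_3$. For each marked edge, add $m$ new vertices and join each of them to the two ends of that edge. The resulting graph is $G_m$. Thus $G_1$ has $25$ vertices and $51$ edges.
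\end{exm}

We use the language of degree complexes, as in the work of Minh and Vu \cite{MV} on integral closures of powers of edge ideals. They study the degree complex $\Delta_\a(J)$ of a monomial ideal through the radical of its colon by a monomial, as in \cite{MNPTV}. Their decisive exponents are carried by two disjoint triangles, and they look for variables outside the support that lie in this radical. We apply a similar test to monomial degenerations $J$ of $I_G$. The argument has three steps.
\begin{enumerate}
\item The ideal $J$ assigns a direction to every induced path with two marked edges.
\item Suppose that the two directions on an induced path with three marked edges both point to the middle edge. Take the triangles on the two outer edges, and let $y^\a$ be the unique perfect matching of their six vertices. Then $y^\a\notin J$, while $J:y^\a$ contains the variables of all edges meeting a certain set of $m$ vertices. This gives an associated prime of small dimension.
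\item The graph $B$ is dense enough for $\k[G_m]$ to be normal, but it has enough induced pentagons that no choice of directions avoids the situation in (2).
\end{enumerate}
The local picture in (2), two triangles joined by several paths of length two, goes back to \cite{HHKO1,HHKO2}. The pentagon with a triangle on each side is the graph of \cite{OH2}. The new points are the directions in (1) and the way of interlocking pentagons in (3).

Section \ref{sec_basic} collects the facts we need about edge rings, their monomial degenerations, and degree complexes. Theorem \ref{main_thm} is proved in Section \ref{sec_proof}. Section \ref{sec_gomory} treats integer programs. Section \ref{sec_triang} shows that the edge polytope of $G_m$ has no unimodular triangulation, regular or not.

\section{Edge rings, monomial degenerations, and degree complexes}\label{sec_basic}

General references for this section are \cite{BH,St}. All graphs are finite and simple. In this section, $G$ is a connected non-bipartite graph with vertex set $V$ and edge set $E$, and $n=|V|$.

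\subsection{Graphs and their edge rings}

We write $pq$ for the edge $\{p,q\}$ and $N(p)$ for the set of neighbours of $p$. A path or cycle in a graph is \emph{induced} if the graph has no further edges among its vertices.

Let $S=\k[y_e\mid e\in E]$, and define
$$\pi:S\longrightarrow \k[x_p\mid p\in V],\qquad \pi(y_{pq})=x_px_q.$$
The image $\k[G]$ of $\pi$ is the \emph{edge ring} of $G$, and the kernel $I_G$ is the \emph{toric ideal} of $G$. Let $\rho(e)\in\NN^V$ be the exponent of $\pi(y_e)$. Then $I_G=I_A$ for $A=\{\rho(e)\mid e\in E\}$. Since $G$ is connected and not bipartite, these vectors span $\RR^V$, so $\dim \k[G]=n$.

\begin{thm}[\cite{OH1,SVV}]\label{thm_odd_cycle}
The ring $\k[G]$ is normal if and only if any two vertex-disjoint odd cycles of $G$ are joined by an edge.
\end{thm}

\subsection{Monomial degenerations}

The \emph{fiber} of a monomial $f\in\k[G]$ is the set of monomials $M\in S$ with $\pi(M)=f$.

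\begin{defn}
A monomial ideal $J\subseteq S$ is \emph{$G$-graded} if every fiber contains exactly one monomial outside $J$. The monomials outside $J$ are called \emph{standard}.
\end{defn}

Equivalently, $S/J$ and $\k[G]$ have the same $\NN^V$-graded Hilbert function. These are the monomial $A$-graded ideals of \cite[Chapter 10]{St}. In particular, $\dim S/J=n$. Every initial ideal of $I_G$ is $G$-graded, because the monomials outside it map to a basis of $\k[G]$.

We use two immediate consequences of the definition: a divisor of a standard monomial is standard, and a monomial that is alone in its fiber is standard. The next result is needed only to see that the primes we find are embedded.

\begin{lem}[{\cite[Theorems 8.3 and 10.10]{St}}]\label{lem_pure}
If $J$ is $G$-graded, then $\sqrt J$ is the Stanley-Reisner ideal of a triangulation of $A$. Hence $\dim S/P=n$ for every minimal prime $P$ of $J$.
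\end{lem}

\subsection{Degree complexes}

For $F\subseteq E$, put $y_F=\prod_{e\in F}y_e$. For a monomial ideal $J\subseteq S$ and $\a\in\NN^E$, the \emph{degree complex} of $J$ at $\a$ is
$$\Delta_\a(J)=\{F\subseteq E\mid y^\a y_F^{\,t}\notin J\text{ for all }t\ge 0\}.$$
It is due to Takayama \cite{T}. As in \cite{MNPTV,MV}, we view it as the Stanley-Reisner complex of $\sqrt{J:y^\a}$. For a $G$-graded ideal, variables in this radical limit the size of the faces.

\begin{lem}\label{lem_complex}
Let $J$ be $G$-graded and let $y^\a$ be a standard monomial. Let $U\subseteq V$ be such that $y_e\in\sqrt{J:y^\a}$ for every edge $e$ meeting $U$. Then:
\begin{enumerate}
\item every face of $\Delta_\a(J)$ has at most $n-|U|$ elements;
\item $J$ has an associated prime $P$ with $\dim S/P\le n-|U|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $F\in\Delta_\a(J)$. Then $y^\a M$ is standard for every monomial $M$ in the variables indexed by $F$. Suppose that the vectors $\rho(e)$, $e\in F$, are linearly dependent. An integral relation among them gives two distinct monomials $M,M'$ in these variables with $\pi(M)=\pi(M')$. Then $y^\a M$ and $y^\a M'$ are distinct standard monomials in one fiber, which is impossible. So the vectors are independent. By hypothesis no edge of $F$ meets $U$, so they lie in $\RR^{V\setminus U}$. This proves (1).

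Since $y^\a\notin J$, the complex $\Delta_\a(J)$ contains the empty face, and therefore has a facet $F$. The ideal $P=(y_e\mid e\notin F)$ is a minimal prime of $J:y^\a$. Multiplication by $y^\a$ embeds $S/(J:y^\a)$ in $S/J$, so $P$ is associated to $J$. Finally, $\dim S/P=|F|\le n-|U|$ by (1).
\end{proof}

\section{Proof of Theorem \ref{main_thm}}\label{sec_proof}

Fix $m\ge1$, let $B$ and $G=G_m$ be as in Example \ref{exm_graph}, and put $n=15m+10$. For a marked edge $pq$, let $U_{pq}=U_{qp}$ be the set of the $m$ vertices added for it. Thus $N(u)=\{p,q\}$ for $u\in U_{pq}$. A path or cycle of $B$ is called \emph{marked} if all its edges are marked.

Whenever the indices $i,j,\ell$ occur together, $\{i,j,\ell\}=\{1,2,3\}$. The neighbourhoods in $B$ are
\begin{equation}\label{eq_nbhd}
\begin{aligned}
N_B(z)&=\{\alpha_1,\alpha_2,\alpha_3\}, &
N_B(\alpha_i)&=\{z,\beta_i,\gamma_j,\gamma_\ell\},\\
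N_B(\beta_i)&=\{\alpha_i,\gamma_i,\beta_j,\beta_\ell\}, &
N_B(\gamma_i)&=\{\beta_i,\alpha_j,\alpha_\ell,\gamma_j,\gamma_\ell\}.
\end{aligned}
\end{equation}
We begin with normality.

\begin{lem}\label{lem_normal}
Any two vertex-disjoint odd cycles of $G$ are joined by an edge.
\end{lem}

\begin{proof}
An odd cycle that passes through an added vertex, or uses a marked edge, contains both ends of a marked edge. Every other odd cycle uses only unmarked edges of $B$, so it is $\beta_1\beta_2\beta_3$ or $\gamma_1\gamma_2\gamma_3$. Let $C$ and $C'$ be vertex-disjoint odd cycles.

\smallskip
\noindent\textbf{Case 1.} One of the cycles, say $C$, is $\beta_1\beta_2\beta_3$ or $\gamma_1\gamma_2\gamma_3$. By \eqref{eq_nbhd}, every vertex of $B$ outside $C$, except $z$, has a neighbour in $C$. The cycle $C'$ contains at least two vertices of $B$, hence one different from $z$. So an edge joins $C'$ to $C$.

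\smallskip
\noindent\textbf{Case 2.} The cycles $C$ and $C'$ contain the ends of marked edges $e$ and $e'$ respectively. These edges are disjoint. The following table, read from \eqref{eq_nbhd}, lists the vertices of $B$ that neither lie on $e$ nor have a neighbour on $e$.
$$
\begin{array}{c|c|c|c|c}
e & z\alpha_i & \alpha_i\beta_i & \beta_i\gamma_i & \gamma_i\alpha_j\\ \hline
\text{remaining vertices} & \beta_j,\ \beta_\ell,\ \gamma_i & \alpha_j,\ \alpha_\ell & z & \alpha_i,\ \beta_\ell
\end{array}
$$
The only edge inside any of these four sets is $\beta_j\beta_\ell$, which is unmarked. Hence an end of $e'$ is adjacent to an end of $e$.
\end{proof}

For the rest of the section, $J$ is a fixed $G$-graded monomial ideal. We use it to direct the short marked paths of $B$.

\begin{defn}\label{def_rising}
Let $p,q,r$ be an induced marked path of $B$. The ordered triple $(p,q,r)$ is \emph{rising} if there exists $u\in U_{pq}$ such that
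$$y_{pu}\,y_{qr}\,y_{qv}\in J\qquad\text{for all } v\in U_{qr}.$$
\end{defn}

\begin{lem}\label{lem_direction}
Let $p,q,r$ be an induced marked path of $B$. Then at least one of the triples $(p,q,r)$ and $(r,q,p)$ is rising.
\end{lem}

\begin{proof}
Consider the monomial
$$f=x_q^2\prod_{u\in U_{pq}}(x_px_u)\prod_{v\in U_{qr}}(x_rx_v).$$
It lies in $\k[G]$, since for any $u_0\in U_{pq}$ it is the image of
$$y_{pq}\,y_{qu_0}\prod_{u\in U_{pq}\setminus\{u_0\}}y_{pu}\prod_{v\in U_{qr}}y_{rv}.$$
Let $M$ be the standard monomial in the fiber of $f$. It has degree $2m+1$.

The $2m$ vertices of $U_{pq}\cup U_{qr}$ are pairwise non-adjacent, and each has exponent $1$ in $f$. So exactly $2m$ of the factors of $M$ meet this set, one for each vertex. The remaining factor is an edge inside $\{p,q,r\}$. As $p$ and $r$ are not adjacent, it is $y_{pq}$ or $y_{qr}$. The statement and the monomial $f$ are symmetric in $p$ and $r$, so we may assume that this factor is $y_{pq}$.

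The power $x_r^m$ in $f$ can then come only from the variables $y_{rv}$ with $v\in U_{qr}$. Each of them occurs at most once, so all of them divide $M$, and no $y_{qv}$ with $v\in U_{qr}$ does. Hence the second factor of $M$ that meets $q$ is $y_{qu}$ for some $u\in U_{pq}$.

For this $u$ and every $v\in U_{qr}$, the monomial $y_{pq}y_{qu}y_{rv}$ divides $M$, so it is standard. Since
$$\pi(y_{pq}\,y_{qu}\,y_{rv})=x_px_q^2x_rx_ux_v=\pi(y_{pu}\,y_{qr}\,y_{qv}),$$
the monomial $y_{pu}y_{qr}y_{qv}$ belongs to $J$. Thus $(p,q,r)$ is rising.
\end{proof}

\begin{defn}
A \emph{peak} is an induced marked path $p,q,r,s$ of $B$ such that both $(p,q,r)$ and $(s,r,q)$ are rising.
\end{defn}

A peak singles out two disjoint triangles, and the matching they carry has a small degree complex.

\begin{lem}\label{lem_peak}
Let $p,q,r,s$ be a peak. Then there are $u\in U_{pq}$ and $w\in U_{rs}$ such that the monomial $y^\a=y_{pu}y_{qr}y_{sw}$ is standard and
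$$y_e\in J:y^\a\qquad\text{for every edge $e$ meeting } U_{qr}.$$
\end{lem}

\begin{proof}
By Definition \ref{def_rising}, we can choose $u\in U_{pq}$ and $w\in U_{rs}$ such that
\begin{equation}\label{eq_blocked}
y_{pu}\,y_{qr}\,y_{qv}\in J\quad\text{and}\quad y_{sw}\,y_{qr}\,y_{rv}\in J\qquad\text{for all }v\in U_{qr}.
\end{equation}
The image $\pi(y^\a)=(x_px_qx_u)(x_rx_sx_w)$ is squarefree. Its fiber therefore consists of the perfect matchings of the subgraph of $G$ induced on $\{p,q,u,r,s,w\}$. Because the path $p,q,r,s$ is induced, this subgraph consists of the triangles $pqu$ and $rsw$ together with the single edge $qr$. A triangle has an odd number of vertices, so a perfect matching must use $qr$. It must then use $pu$ and $sw$. Thus $y^\a$ is alone in its fiber, and so it is standard.

The edges meeting $U_{qr}$ are the edges $qv$ and $rv$ with $v\in U_{qr}$. By \eqref{eq_blocked}, both $y^\a y_{qv}$ and $y^\a y_{rv}$ lie in $J$.
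\end{proof}

It remains to show that peaks cannot be avoided.

\begin{lem}\label{lem_exists}
There exists a peak.
\end{lem}

\begin{proof}
For $j\ne\ell$, consider the marked pentagon
$$\Pi_{j\ell}=(z,\alpha_j,\beta_j,\gamma_j,\alpha_\ell).$$
By \eqref{eq_nbhd}, none of $z\beta_j$, $z\gamma_j$, $\alpha_j\gamma_j$, $\alpha_j\alpha_\ell$, $\beta_j\alpha_\ell$ is an edge, so $\Pi_{j\ell}$ is induced. Hence any three or four consecutive vertices of $\Pi_{j\ell}$ form an induced marked path.

By Lemma \ref{lem_direction}, we can choose a tournament on $\{1,2,3\}$ such that $(\alpha_i,z,\alpha_j)$ is rising whenever $i\to j$. Every tournament on three vertices has a directed path of length two. So there is an ordering $i,j,\ell$ of $1,2,3$ for which
\begin{equation}\label{eq_two_rising}
(\alpha_i,z,\alpha_j)\quad\text{and}\quad(\alpha_j,z,\alpha_\ell)\quad\text{are both rising.}
\end{equation}
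Consider the walk
$$(w_0,w_1,\ldots,w_7)=(\alpha_i,\ z,\ \alpha_j,\ \beta_j,\ \gamma_j,\ \alpha_\ell,\ z,\ \alpha_j).$$
The vertices $w_0,\ldots,w_3$ are consecutive on $\Pi_{ji}$, and $w_1,\ldots,w_7$ run around $\Pi_{j\ell}$. Thus $w_t,w_{t+1},w_{t+2},w_{t+3}$ is an induced marked path for each $0\le t\le 4$.

By \eqref{eq_two_rising}, the triple $(w_0,w_1,w_2)$ is rising. Let $t$ be the largest element of $\{0,\ldots,4\}$ such that $(w_t,w_{t+1},w_{t+2})$ is rising. We claim that $(w_{t+3},w_{t+2},w_{t+1})$ is rising as well.

If $t<4$, then $(w_{t+1},w_{t+2},w_{t+3})$ is not rising, and the claim follows from Lemma \ref{lem_direction}. If $t=4$, then $(w_7,w_6,w_5)=(\alpha_j,z,\alpha_\ell)$, which is rising by \eqref{eq_two_rising}. In both cases $w_t,w_{t+1},w_{t+2},w_{t+3}$ is a peak.
\end{proof}

\begin{thm}\label{thm_small}
Let $J$ be a $G_m$-graded monomial ideal. Then there is a standard monomial $y^\a$ of degree $3$ such that every face of $\Delta_\a(J)$ has at most $14m+10$ elements. Moreover, $J$ has an associated prime $P$ with $\dim S/P\le 14m+10$.
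\end{thm}

\begin{proof}
Take a peak $p,q,r,s$ from Lemma \ref{lem_exists} and the monomial $y^\a$ from Lemma \ref{lem_peak}. Apply Lemma \ref{lem_complex} with $U=U_{qr}$, noting that $n-|U|=14m+10$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
The graph $G_m$ is connected and contains a triangle. It has $10+15m$ vertices and $21+30m$ edges. Part (1) follows from Lemma \ref{lem_normal}, Theorem \ref{thm_odd_cycle}, and Hochster's theorem \cite{Ho}.

Let $J$ be any $G_m$-graded monomial ideal, for instance an initial ideal of $I_{G_m}$. The prime $P$ of Theorem \ref{thm_small} satisfies $\dim S/P<15m+10$, so it is embedded by Lemma \ref{lem_pure}. The depth of a module is at most the dimension of each of its associated primes \cite[Proposition 1.2.13]{BH}. Therefore
$$\depth S/J\le 14m+10=\dim S/J-m. \qedhere$$
\end{proof}

\section{Gomory families of integer programs}\label{sec_gomory}

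We now translate Theorem \ref{thm_small} into the setting of \cite{HT}. Let $G=G_m$, and let $A$ also denote the incidence matrix of $G$, whose columns are the vectors $\rho(e)$. For a cost vector $\c\in\RR^E$ and $\b\in\NN A$, consider the program
$$\IP_\c(\b)=\min\{\c\cdot\u\mid A\u=\b,\ \u\in\NN^E\}.$$
The vector $\c$ is \emph{generic} if each of these programs has a unique optimal solution. For $F\subseteq E$, dropping the sign constraints indexed by $F$ gives the relaxation
$$\IP^F_\c(\b)=\inf\{\c\cdot\u\mid A\u=\b,\ \u\in\ZZ^E,\ u_e\ge0\text{ for }e\notin F\}.$$
It \emph{solves} the program if $\IP^F_\c(\b)=\IP_\c(\b)$. It is a \emph{Gomory relaxation} if $F$ is a maximal cell of the regular triangulation of $A$ induced by $\c$; in that case $|F|=15m+10$. The programs $\IP_\c(\b)$, $\b\in\NN A$, form a \emph{Gomory family} if each of them is solved by a Gomory relaxation.

In \cite{HT} the columns are assumed to generate the ambient lattice. This can be arranged by choosing a basis of $\ZZ A$, which changes none of the programs.

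\begin{thm}\label{thm_gomory}
Let $A$ be the incidence matrix of $G_m$ and let $\c$ be generic. Then there exists $\b\in\NN A$ such that
$$\IP^F_\c(\b)<\IP_\c(\b)\qquad\text{whenever } |F|>14m+10.$$
In particular, the normal matrix $A$ defines no Gomory family.
\end{thm}

\begin{proof}
Let $J$ be the span of the monomials $y^\u$ such that $\u$ is not the optimal solution of $\IP_\c(A\u)$. If $\u$ can be improved, then so can $\u+\u'$ for every $\u'\in\NN^E$. Hence $J$ is a monomial ideal, and it is $G$-graded because $\c$ is generic.

Take $\a$ from Theorem \ref{thm_small} and put $\b=A\a$. Since $y^\a$ is standard, $\IP_\c(\b)=\c\cdot\a$. Suppose $|F|>14m+10$. Then $F\notin\Delta_\a(J)$, so $y^\a y_F^{\,t}\in J$ for some $t$. Writing $\mathbf 1_F$ for the indicator vector of $F$, we get $\u\in\NN^E$ with
$$A\u=A(\a+t\mathbf 1_F)\qquad\text{and}\qquad \c\cdot\u<\c\cdot(\a+t\mathbf 1_F).$$
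The vector $\u-t\mathbf 1_F$ is feasible for $\IP^F_\c(\b)$, and its cost is less than $\c\cdot\a$.
\end{proof}

\section{Triangulations of edge polytopes}\label{sec_triang}

The \emph{edge polytope} of $G$ is the convex hull of $A=\{\rho(e)\mid e\in E\}$. Its only lattice points are its vertices. A triangulation on these vertices is \emph{unimodular} if the vertices of each maximal simplex form a basis of $\ZZ A$.

When $\k[G]$ is normal, the edge polytope is covered by unimodular simplices \cite{OH1}. The edge polytope of \cite{OH2} has no regular unimodular triangulation, but it has a non-regular one (see \cite{FZ}). Normal polytopes without even a unimodular cover were found by Bruns and Gubeladze \cite{BG}. Because Theorem \ref{thm_small} applies to all $G$-graded monomial ideals, it rules out non-regular triangulations too, within the class of normal edge polytopes.

\begin{thm}\label{thm_triang}
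The edge polytope of $G_m$ is normal and has no unimodular triangulation.
\end{thm}

\begin{proof}
Normality is part (1) of Theorem \ref{main_thm}. Suppose that $\Delta$ is a unimodular triangulation, and let $J$ be its Stanley-Reisner ideal. Each $\b\in\NN A$ lies in the relative interior of the cone over exactly one face of $\Delta$. It is a unique positive combination of the vertices of that face, and the coefficients are integers by unimodularity. Hence each fiber contains exactly one monomial supported on a face of $\Delta$, that is, $J$ is $G_m$-graded.

The associated primes of $J$ correspond to the maximal simplices of $\Delta$, so they all have dimension $15m+10$. This contradicts Theorem \ref{thm_small}.
\end{proof}

\begin{rem}
A single pentagon is not enough for our argument. On an induced marked pentagon, peaks are avoided by directing all five triples the same way around. In $B$, the pentagons $\Pi_{ji}$ and $\Pi_{j\ell}$ share the path $z,\alpha_j,\beta_j,\gamma_j$. Without peaks they would be directed alike, and this would make $j$ a source or a sink in the tournament of Lemma \ref{lem_exists}. That cannot hold for all three values of $j$. The two unmarked triangles serve only to make the edge ring normal.
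\end{rem}

\begin{rem}
Sturmfels also asked whether every homogeneous normal toric ideal $I_A$ has a Gr\"obner basis in degrees at most $\dim S/I_A$ (see \cite{OT}). Our examples do not decide that question. It would also be interesting to know whether the depth of all initial ideals of a normal toric ideal can stay bounded while the dimension grows.
\end{rem}

\begin{thebibliography}{MNPTV}

\bibitem[BG]{BG} W. Bruns and J. Gubeladze, \emph{Normality and covering properties of affine semigroups}, J. Reine Angew. Math. \textbf{510} (1999), 161--178.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen-Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[FZ]{FZ} R. T. Firla and G. M. Ziegler, \emph{Hilbert bases, unimodular triangulations, and binary covers of rational polyhedral cones}, Discrete Comput. Geom. \textbf{21} (1999), 205--216.

\bibitem[HHKO1]{HHKO1} T. Hibi, A. Higashitani, K. Kimura, and A. B. O'Keefe, \emph{Depth of edge rings arising from finite graphs}, Proc. Amer. Math. Soc. \textbf{139} (2011), 3807--3813; arXiv:1009.1472.

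\bibitem[HHKO2]{HHKO2} T. Hibi, A. Higashitani, K. Kimura, and A. B. O'Keefe, \emph{Depth of initial ideals of normal edge rings}, Comm. Algebra \textbf{42} (2014), 2908--2922; arXiv:1101.4058.

\bibitem[Ho]{Ho} M. Hochster, \emph{Rings of invariants of tori, Cohen-Macaulay rings generated by monomials, and polytopes}, Ann. of Math. \textbf{96} (1972), 318--337.

\bibitem[HT]{HT} S. Ho\c{s}ten and R. R. Thomas, \emph{Gomory integer programs}, Math. Program. \textbf{96} (2003), 271--292.

\bibitem[Ma]{Ma} L. F. Matusevich, \emph{Exceptional parameters for generic $A$-hypergeometric systems}, Int. Math. Res. Not. (2003), no. 22, 1225--1248.

\bibitem[MNPTV]{MNPTV} N. C. Minh, L. D. Nam, T. D. Phong, P. T. Thuy, and T. Vu, \emph{Comparison between regularity of small symbolic powers and ordinary powers of an edge ideal}, J. Combin. Theory Ser. A \textbf{190} (2022), 105621.

\bibitem[MV]{MV} N. C. Minh and T. Vu, \emph{Integral closure of small powers of edge ideals and their regularity}, arXiv preprint, September 2021.

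\bibitem[OH1]{OH1} H. Ohsugi and T. Hibi, \emph{Normal polytopes arising from finite graphs}, J. Algebra \textbf{207} (1998), 409--426.

\bibitem[OH2]{OH2} H. Ohsugi and T. Hibi, \emph{A normal $(0,1)$-polytope none of whose regular triangulations is unimodular}, Discrete Comput. Geom. \textbf{21} (1999), 201--204.

\bibitem[OT]{OT} E. O'Shea and R. R. Thomas, \emph{Toric initial ideals of $\Delta$-normal configurations: Cohen-Macaulayness and degree bounds}, J. Algebraic Combin. \textbf{21} (2005), 247--268.

\bibitem[PS]{PS} I. Peeva and M. Stillman, \emph{Toric Hilbert schemes}, Duke Math. J. \textbf{111} (2002), 419--449.

\bibitem[SVV]{SVV} A. Simis, W. V. Vasconcelos, and R. H. Villarreal, \emph{The integral closure of subrings associated to graphs}, J. Algebra \textbf{199} (1998), 281--289.

\bibitem[St]{St} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, University Lecture Series 8, American Mathematical Society, 1996.

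\bibitem[T]{T} Y. Takayama, \emph{Combinatorial characterizations of generalized Cohen-Macaulay monomial ideals}, Bull. Math. Soc. Sci. Math. Roumanie (N.S.) \textbf{48} (2005), 327--344.

\end{thebibliography}

\end{document}
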